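\documentclass[11pt]{amsart}
\usepackage{geometry}
\usepackage{amssymb,amsmath,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\ep}{\varepsilon}
\newcommand{\hh}{\mathfrak h}
\newcommand{\bb}{\mathbf b}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\curl}{curl}
\DeclareMathOperator{\Cot}{Cot}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\title[Weak field limit of the Bartnik mass]{Weak field limit of the Bartnik mass and the Bel--Robinson tensor}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We evaluate the Bartnik mass of a convex region carrying a weak gravitational field, with no symmetry assumed for the region or its extensions. The leading term is the least energy of a linearized gravitational field extending the given one, plus the energy of the matter, minimized over all observers. The result holds unless the field is aligned with a fixed null direction. As an application, we obtain the vacuum small sphere limit of the Bartnik mass at points of Petrov type I, II or D. The limit is explicit, and it is strictly larger than the value predicted by the Bel--Robinson tensor. The Bel--Robinson energy is recovered only for observers approaching the speed of light.
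\end{abstract}

\maketitle

\section{Introduction}
Let $N$ be a 4-dimensional spacetime satisfying the {\it Einstein equation}
\[Ric-\tfrac12Rg=8\pi T\]
and the dominant energy condition. The tensor $T$ records the energy of matter, while the gravitational field has no energy density. In vacuum, the customary substitute is the {\it Bel--Robinson tensor} $Q$, which is quadratic in the Weyl tensor $W$. For a unit timelike vector $e_0$, the number $Q(e_0,e_0,e_0,e_0)=|W|^2$ is the sum of the squared norms of the electric and magnetic parts of $W$.

A quasi-local mass should account for both kinds of energy. Near flat space, this leads to two tests (see \cite{Sz}):

\smallskip
1) For a weak field in a fixed region, the leading term should be the energy of the linearized gravitational field together with that of the matter.

2) For spheres of radius $r$ shrinking to a vacuum point, the leading term should be of order $r^5$ and should be given by $Q$.
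\smallskip

The second test has been carried out for the Hawking and Brown--York energies \cite{HS,BLY}, for the Wang--Yau energy \cite{CWY}, and for its analogue with anti de-Sitter reference \cite{Chen}. In the last two cases, the coefficient of $r^5$ for an observer $T_0=Ae_0+C_ie_i$ is
\begin{equation}\label{WY}
\frac1{90}\Big[Q(e_0,e_0,e_0,T_0)+\frac{\sum_{i,j}W_{0i0j}^2}{2A}\Big].
\end{equation}
These energies are surface integrals, and their limits depend on the choice of a reference. The Bartnik mass $m_B$ \cite{Bartnik,Bray} involves no such choice. It is the least ADM mass of a space containing the region, and for this reason it is hard to evaluate; see the survey \cite{Mc}. For time-symmetric data, Wiygul \cite{W1,W2} found the small sphere limit at order $r^3$ and an upper bound at order $r^5$, which is $|W|^2/72$ in vacuum; see also \cite{HW}. He observed that this bound is sharp if Bartnik's static extension conjecture holds for such data. Static and stationary extensions are studied in \cite{An,AH}, and estimates outside time symmetry are given in \cite{AKMS,MW}.

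In this article, we carry out both tests for the Bartnik mass of general initial data. Let $(g_\ep,k_\ep)$ be data on a convex body $D$ which differ from flat data at order $\ep$ and contain matter at order $\ep^2$. We prove that
\begin{equation}\label{main}
\lim_{\ep\to0}\ep^{-2}m_B(D,g_\ep,k_\ep)=\inf_{T_0}\big[\mathcal E(W,T_0)+\mathcal M(T_0)\big].
\end{equation}
Here $\mathcal M(T_0)$ is the energy of the matter seen by $T_0$, and $\mathcal E(W,T_0)$ is the least energy of a linearized vacuum field on $\R^3$ which has the given curvature in $D$. For small spheres in vacuum, we solve this linear problem explicitly. The resulting limit $\mathfrak m(W)=\lim r^{-5}m_B$ satisfies
\[\frac1{90}|Q(e_0,e_0,e_0,\cdot)|<\mathfrak m(W)\le\frac1{72}Q(e_0,e_0,e_0,e_0),\]
where the norm on the left is Lorentzian. The ratio of $\mathfrak m(W)$ to this norm is unbounded, so the Bartnik mass passes the first test and fails the second. On the other hand, $\mathcal E(W,T_0)/A$ and the quotient of \eqref{WY} by $A$ have the same limit as $T_0$ approaches a null direction.

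The lower bound in \eqref{main} requires that the field not be aligned with a fixed null direction. For small spheres this excludes Petrov types III and N, where we obtain only the upper bound. The cosmological constant is zero throughout.

The lower bound is the main difficulty, for two reasons:

\smallskip
1) An extension of small mass need not be close to flat data in any usual norm. It may have complicated topology and trapped surfaces. Moreover, a definite part of the mass is carried by the unknown exterior, so the exterior cannot be discarded.

2) The extension may be a nearly null, rapidly oscillating slice. The quantity bounded by the mass then controls only some components of the connection, and there is no linearized field to pass to in the limit.
\smallskip

We combine the Jang reduction of Schoen and Yau \cite{SY} with the spinor identity of Witten and Nester \cite{Witten,Nester}. The harmonic coordinates of \cite{BKKS} identify most of the extension with $\R^3$, following the idea of Dong and Song \cite{DS}. We then test the connection against the solution of the dual linear problem. Outside $D$, the test field has the form of the Maxwell term in the connection of Gibbons and Hull \cite{GH}. This makes its energy insensitive to the oscillation of the slice.

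The article is organized as follows. Sections 2 and 3 review the Bartnik mass and describe the two limits. Section 4 contains the algebra of the Nester--Witten form, which is applied to linearized fields in Section 5. The upper bound is proved in Section 6. In Section 7 we study arbitrary extensions of small mass, and in Section 8 we complete the proof of \eqref{main}, see Theorem \ref{thm_weak}. The small sphere limit is evaluated in Section 9, see Theorem \ref{thm_small}.

\section{The Bartnik mass}
We regard an initial data set $(M,g,k)$ as a spacelike hypersurface with future unit normal $n$, and set
\[2\mu=R_g+(\tr k)^2-|k|^2,\qquad J=\dv(k-(\tr k)g).\]
Thus $\mu=8\pi T(n,n)$ and $J=8\pi T(n,\cdot)$, and the dominant energy condition reads $\mu\ge|J|$. All data are smooth. Asymptotically flat data are complete, connected and oriented, with one end. In that end $g-\delta$, $k$ and $(\mu,J)$ decay like $|x|^{-a}$, $|x|^{-1-a}$ and $|x|^{-3-a'}$ for some $a\in(\frac12,1)$ and $a'>0$. Here and below, each derivative is understood to improve the decay by one power. The ADM mass is $m=\sqrt{E^2-|P|^2}$.

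\begin{definition}
An admissible extension of a compact initial data set $\Omega$ is an asymptotically flat initial data set which contains $\Omega$, satisfies $\mu\ge|J|$, and in which every bounded region containing $\Omega$ has perimeter at least $|\partial\Omega|$. The Bartnik mass $m_B(\Omega)$ is the infimum of $m$ over all admissible extensions.
\end{definition}

We first put an extension in its rest frame.

\begin{lemma}\label{rest}
Let $M$ be an admissible extension of $\Omega$ of mass $m$, and let $t>0$. There are asymptotically flat data on $M$, within $t$ of the given data in $C^2(\Omega)$, such that $\mu>|J|$, $\tr k=0$ near infinity, $E\le m+t$, and every bounded region containing $\Omega$ has perimeter at least $|\partial\Omega|-t$.
\end{lemma}
\begin{proof}
Choose positive functions $\kappa\ge|k|$ and $\varpi$ equal to $C|x|^{-1-a}$ and $|x|^{-2}$ near infinity. The equation
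\[-\Delta z=\kappa\,(|dz|^2+\varpi^2)^{1/2}\]
has a positive solution $z=O(|x|^{-1})$. Indeed, solve it with zero boundary values on an exhaustion of $M$. Large multiples of $|x|^{-1}-|x|^{-1-a/2}$ are supersolutions outside a compact set, so it suffices to bound the solutions on that set. If they were unbounded, their normalizations would converge to a nonzero decaying solution of $-\Delta z=\kappa|dz|$, contrary to the strong maximum principle.

For $u=1+t'z$ with $t'>0$, the densities of $(u^4g,u^2k)$ satisfy
\[u^4(\tilde\mu-|\tilde J|)\ge\mu-|J|+4u^{-1}(-\Delta u-|k||du|)>0.\]
This change increases areas, raises $E$ by a small positive amount, fixes $P$, and multiplies $\tr k$ by $u^{-2}$. By the positive mass theorem, we may therefore assume $E>|P|$.

By \cite[Theorem 1.4]{CH}, for large $R$ the data can be changed in $\{|x|>R\}$ so that they become a boosted Kerr slice for $|x|>2R$. The energy condition is preserved, and $(E,P)$ changes arbitrarily little. Further out, we bend this slice inside the Kerr spacetime to a Boyer--Lindquist slice, by cutting off its time function on a logarithmic scale. The new end is maximal and its energy is close to $m$. Its metric is equivalent to $\delta$ with a constant independent of $R$.

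Consider a bounded region containing $\Omega$ with new perimeter at most $|\partial\Omega|$. By the isoperimetric inequality in the end, its volume there is bounded independently of $R$. Hence it meets some coordinate sphere of radius in $(R/2,R)$ in area $O(R^{-1})$. Cutting along this sphere shows that its perimeter is at least $|\partial\Omega|-O(R^{-1})$. A second conformal change finishes the proof.
\end{proof}

\section{The weak fields and the small spheres}
Let $e_0,\dots,e_3$ be the standard basis of $\R^{3,1}$ and let $\R^3=e_0^\perp$. An observer is a future unit timelike vector
\[T_0=A(e_0+s\,\omega_0),\qquad \omega_0\in S^2,\quad 0\le s<1,\quad A=(1-s^2)^{-1/2}.\]
Let $D\subset\R^3$ be a smooth compact convex body with positively curved boundary and with the origin in its interior.

\begin{definition}
A weak field on $D$ is a family of data $(g_\ep,k_\ep)$ on a fixed neighborhood of $D$, satisfying the dominant energy condition, such that as $\ep\to0$
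\[U_\ep=\ep^{-1}(g_\ep-\delta,k_\ep)\to U_0,\qquad\ep^{-2}T_\ep(n,\cdot)\to\tau\qquad\text{in }C^\infty.\]
\end{definition}
The pair $U_0$ solves the linearized vacuum constraints. Let $W$ be its linearized spacetime curvature, which is a field of Weyl tensors, and put $\mathcal M(T_0)=\int_D\tau(T_0)\,dx$.

\begin{definition}
A weak field is degenerate if there is a constant null vector $\ell\ne0$ with $\mathcal M(\ell)=0$ such that $W(X,Y)\ell\in\R\ell$ at every point of $D$, for all $X,Y\in\R^3$.
\end{definition}

Now let $N$ be vacuum near a point $p$, and take normal coordinates at $p$ with $e_0=\partial_0$. The small spheres of \cite{CWY,Chen} are the cuts $\Sigma_r=\{x^0=|x|=r\}$ of the null cone of $p$. They bound the spacelike balls
\[\Omega_r=\{x^0=r,\ |x|\le r\}.\]
After rescaling by $r^{-1}$, these form a weak field on the unit ball with $\ep=r^2$ and $\tau=0$. Its curvature $W$ is constant and equal to the Weyl tensor at $p$. Since mass scales like length, the limit in \eqref{main} is then $\lim r^{-5}m_B(\Omega_r)$.

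\section{The Nester--Witten form}
The bundle $\R n\oplus TM$ of an initial data set carries a Lorentzian metric and the connection $\nabla$ given by the Gauss--Weingarten equations. Let $Z_0,\dots,Z_3$ be an oriented orthonormal frame with $Z_0$ future directed. For $X\in TM$ write $X=w(X)Z_0+\theta^i(X)Z_i$. Then $\theta^i$ is an orthonormal coframe of the metric
\[\hat g=g+w\otimes w.\]
Unless indicated otherwise, norms, the Hodge star and the volume form $dv$ refer to $\hat g$. In particular $|w|<1$. Define $\kappa^i=K_{ij}\theta^j$ and $\gamma^i=\Gamma_{ij}\theta^j$ by $\langle\nabla Z_0,Z_i\rangle=-\kappa^i$ and $\langle\nabla Z_j,Z_k\rangle=-\epsilon_{ijk}\gamma^i$, so that
\begin{equation}\label{structure}
dw=\kappa^i\wedge\theta^i,\qquad d\theta^k=\kappa^k\wedge w+\epsilon_{ijk}\gamma^i\wedge\theta^j.
\end{equation}
Let $V$ be a positive function and $v=d\log V$. With the Pauli matrices $\sigma_i$, set
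\[\theta=w+\sigma_i\theta^i,\qquad B=\tfrac12\big(v+(\kappa^i+i\gamma^i)\sigma_i\big).\]
Then \eqref{structure} reads $d(V\theta)=V(B^\dagger\wedge\theta-\theta\wedge B)$, and $\mathcal R=dB+B\wedge B$ is the curvature of $\nabla$ in the spin representation. This gives the identity of \cite{Witten,Nester}:
\begin{equation}\label{NW}
d(2iV\theta\wedge B)=V\big(2iB^\dagger\wedge\theta\wedge B+\mathcal T\big),\qquad\mathcal T=-2i\theta\wedge\mathcal R.
\end{equation}
The 3-form $\mathcal T$ is Hermitian, with $\tr\mathcal T=16\pi T(Z_0,n)dv_g$. It is positive semidefinite under the dominant energy condition.

For arbitrary matrix valued 1-forms, define a symmetric real bilinear form by
\[\hh(B,B')\,dv=\re\,2i\tr(B^\dagger\wedge\theta\wedge B'),\qquad\hh(B)=\hh(B,B).\]
We write $\hh_w$ when the dependence on $w$ matters. Any such 1-form can be written as $B=\frac12(\tr B+(K_{ij}+i\Gamma_{ij})\sigma_i\theta^j)$ with $K$ and $\Gamma$ real. Put $v=\re\tr B$ and $\Gamma^\times_l=\epsilon_{lij}\Gamma_{ij}$, and define $K^\times$ in the same way. We say that $B$ is {\it in the Jang gauge} if
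\begin{equation}\label{gauge}
\im\tr B=0,\qquad\tr K=\tr\Gamma=0,\qquad K^\times=0,\qquad\Gamma^\times+v+Kw=0.
\end{equation}
These conditions are linear in $B$.

\begin{lemma}\label{algebra}
Let $B$ be in the Jang gauge. Put $q=Kw$, $C_{ij}=\epsilon_{ilm}K_{jl}w_m$ and $\hat\Gamma=\Gamma-C$. Then
\begin{equation}\label{squares}
\hh(B)=|\hat\Gamma|^2+|v+q|^2+|q|^2+(1-|w|^2)|K|^2.
\end{equation}
Moreover $|\theta\wedge B|^2+|B^\dagger\wedge\theta\wedge B|\le C_0\,\hh(B)$, with $C_0$ independent of $w$.
\end{lemma}
\begin{proof}
Using $\sigma_i\sigma_j=\delta_{ij}+i\epsilon_{ijk}\sigma_k$, we compute
\[\hh(B)=|K|^2+\tr(\Gamma^2)-2v\cdot\Gamma^\times-2\tr(\Gamma C).\]
We have $\tr C=0$, $C^\times=-q$ and $\tr(C^2)=|w|^2|K|^2-2|q|^2$. Hence $\hat\Gamma^\times=-v$ and $\tr(\hat\Gamma^2)=|\hat\Gamma|^2-|v|^2$, and \eqref{squares} follows.

The estimate is clear for $|w|\le\frac12$. Otherwise, rotate so that $w=|w|\theta^3$, and let
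\[z=\tfrac12(K_{11}-K_{22})+iK_{12},\qquad B_\sharp=\tfrac z2(\sigma_1-i\sigma_2)(\theta^1-i\theta^2).\]
The remaining components of $K$ are controlled by $q$. So \eqref{squares} bounds both $|B-B_\sharp|^2$ and $(1-|w|)|z|^2$. Since $\theta\wedge B_\sharp=-(1-|w|)\theta^3\wedge B_\sharp$, the estimate follows.
\end{proof}

For a complex 1-form $F=F_i\theta^i$, define
\[B_F=F_i\sigma_i\,(w-\sigma_j\theta^j),\qquad\beta_F=*F+iw\wedge F.\]
The same multiplication rule gives
\begin{equation}\label{BF}
\theta\wedge B_F=2i\beta_F,\qquad\tr B_F=-2F,\qquad\hh(B,B_F)\,dv=-4\re\big(\overline{\tr B}\wedge\beta_F\big).
\end{equation}
We also note that $B\mapsto\theta\wedge B$ is bijective. For $w=0$, this holds because $\sigma_iB_j=\sigma_jB_i$ for all $i,j$ forces $B=0$. The general case follows by a Lorentz transformation.

\section{The energy of linearized fields}
In the frame $e_a$, the curvature form of a Weyl tensor $W$ on $\R^3$ is $\frac12\Psi_{ij}\sigma_i*dx^j$, where $\Psi$ is symmetric and trace-free. Up to signs, its real and imaginary parts are the magnetic and electric parts of $W$. We identify $W$ with $\Psi$, so that Weyl tensors form a Hermitian space of dimension five with norm $|W|$.

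For $\omega\in S^2$, let $P_\omega$ be the orthogonal projection onto the tensors of type N with principal null direction $e_0+\omega$. For $\omega=e_3$, these are the multiples of $\bar m\otimes\bar m$, where $\bar m=(e_1-ie_2)/\sqrt2$.

Let $\mathcal X$ be the space of divergence-free fields $\Psi\in\dot H^{-1}(\R^3)$. These are the curvatures of linearized vacuum data of finite energy. With $\omega=\eta/|\eta|$ and $a(\omega)=-\langle T_0,e_0+\omega\rangle$, define
\begin{equation}\label{H}
\mathcal H(W',T_0)=\frac1{16\pi}\int_{\R^3}\sum_\pm a(\pm\omega)\frac{|P_{\pm\omega}\widehat{W'}(\eta)|^2}{|\eta|^2}\frac{d\eta}{(2\pi)^3}.
\end{equation}
For $T_0=e_0$ and transverse traceless data $(h,k)$, this is the energy $\frac1{16\pi}\int(\frac14|\partial h|^2+|k|^2)$ of \cite{BD}.

\begin{definition}
The gravitational energy of a weak field with respect to $T_0$ is
\[\mathcal E(W,T_0)=\min\{\mathcal H(W',T_0):W'\in\mathcal X,\ W'=W\text{ in the interior of }D\}.\]
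\end{definition}
The set is nonempty by Lemma \ref{approx} below. In the rest of this section, fix a constant frame $Z_a$ with $Z_0=T_0$. Then $\theta=w_0+\sigma_idy^i$, where $w_0$ is constant and $y$ are linear coordinates on $\R^3$. Let
\[\mathcal Y=\{B\in L^2(\R^3):d(\theta\wedge B)=0,\ d\tr B=0\}.\]

\begin{lemma}\label{linear}
For $B\in\mathcal Y$, the form $dB$ is the curvature form of some $W'\in\mathcal X$, and every $W'\in\mathcal X$ arises in this way. Moreover $\int\hh(B)\,dv=16\pi\mathcal H(W',T_0)$.
\end{lemma}
\begin{proof}
A constant change of frame replaces $(\theta,B)$ by $(L^\dagger\theta L,L^{-1}BL)$ with $L\in SL(2,\mathbb C)$. So we may work in the frame $e_a$, where $\theta=\sigma_idx^i$ and the integrand becomes $\re2i\tr(LL^\dagger B^\dagger\wedge\theta\wedge B)$ with $LL^\dagger=A(1-s\,\omega_0\cdot\sigma)$.

The conditions $\tr dB=0$ and $\theta\wedge dB=0$ say that $dB=\frac12\Psi_{ij}\sigma_i*dx^j$ with $\Psi$ symmetric and trace-free. It is divergence-free because $dB$ is closed. Adding an exact $L^2$ form to $B$ does not change the integral. We may thus take $B=\frac12(\curl^{-1}\Psi)_{ij}\sigma_idx^j$ with $\curl^{-1}\Psi$ transverse traceless, and this formula also gives surjectivity.

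For $\omega=e_3$, the Fourier mode $z\,\bar m\otimes\bar m$ of $\curl^{-1}\Psi$ contributes $\frac12|z|^2(1+\sigma_3)\,dx$ to $2iB^\dagger\wedge\theta\wedge B$. The mode $z\,m\otimes m$ contributes $\frac12|z|^2(1-\sigma_3)\,dx$, and there is no cross term. Taking the trace against $LL^\dagger$ gives \eqref{H}.
\end{proof}

A {\it test form} is a smooth, trace-free, matrix valued 1-form $S$ supported in the interior of $D$. If $W'$ has curvature form $\mathcal R'$, put $(W',S)=\re\int2i\tr(\mathcal R'^\dagger\wedge S)$.

\begin{lemma}\label{dual}
For each test form $S$, there are a smooth function $\varphi=O(|y|^{-2})$ and smooth forms $F$ and $B_S$, supported in the interior of $D$, such that
\[\tr B_S=0,\qquad\theta\wedge B_S=dS+2i\beta_F,\qquad d(\beta_F+*d\varphi)=0.\]
The form $B_0=B_{d\varphi}+B_S$ belongs to $\mathcal Y$, and
\begin{equation}\label{duality}
16\pi\mathcal E(W,T_0)=\sup_S\Big[2(W,S)-\int\hh(B_0)\,dv\Big].
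\end{equation}
\end{lemma}
\begin{proof}
Solve $\theta\wedge B'=dS$ pointwise, and set $F=\frac12\tr B'$ and $B_S=B'+B_F$. The third condition is a Poisson equation for $\varphi$ with a compactly supported source of mean zero. By \eqref{BF}, $\tr B_0=-2d\varphi$ and $\theta\wedge B_0=dS+2i(\beta_F+\beta_{d\varphi})$ are closed.

Let $B\in\mathcal Y$ have curvature $W'$. The wedge product of two closed $L^2$ forms integrates to zero, so $\int\hh(B,B_0)\,dv=(W',S)$. Thus the curvature of $B_0$ represents the functional $(\cdot,S)$ in the real Hilbert space $(\mathcal X,16\pi\mathcal H)$. These representatives are dense in the orthogonal complement of the fields vanishing in the interior of $D$. The minimizer defining $\mathcal E$ lies in that complement, and \eqref{duality} follows.
\end{proof}

\section{Constructing the extensions}
Write $\mathcal C(g,k)=(2\mu,J)$, and let $\mathcal L$ be its linearization at flat data. We say that a pair $(h,k)$ {\it decays} if $h=O(|x|^{-1})$ and $k=O(|x|^{-2})$. We use an elementary solution operator with control of the support; for more refined ones see \cite{MOT}.

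\begin{lemma}
There is a linear right inverse $\mathcal S$ of $\mathcal L$, defined on smooth pairs $(F,G)=O(|x|^{-7/2})$ which vanish on a convex neighborhood $D'$ of the origin. The pair $\mathcal S(F,G)$ decays and vanishes on $D'$. Its weighted $C^j$ norm is bounded by the weighted $C^{j+1}$ norm of $(F,G)$.
\end{lemma}
\begin{proof}
Let $r=|x|$ and $\hat x=x/r$. Take
\[h-(\tr h)\delta=\alpha\,\hat x\otimes\hat x,\qquad k-(\tr k)\delta=\beta\,\hat x\otimes\hat x+\hat x\otimes c+c\otimes\hat x,\qquad c\perp\hat x.\]
The equation $\mathcal L(h,k)=(F,G)$ becomes
\[\partial_r^2(r^2\alpha)=r^2F,\qquad\partial_r(r^3c)=r^3G^\perp,\qquad\partial_r(r^2\beta)=r^2(G\cdot\hat x-\dv c).\]
Integrate these from $r=0$.
\end{proof}

\begin{lemma}\label{approx}
For every $T_0$ and $t>0$, there is a smooth decaying solution of $\mathcal LU=0$ on $\R^3$, equal to $U_0$ near $D$, whose curvature $W'$ satisfies $\mathcal H(W',T_0)\le\mathcal E(W,T_0)+t$.
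\end{lemma}
\begin{proof}
Let $\zeta$ be a cutoff equal to one near $D$. Then $U^*=\zeta U_0-\mathcal S\mathcal L(\zeta U_0)$ has all the properties except the energy bound. The difference between the minimizer and the curvature of $U^*$ vanishes in the interior of $D$. After a slight dilation and mollification, it is smooth and vanishes near $D$.

Write this difference as $\Cot\varsigma$ with $\partial^2\varsigma\in L^2$. Here $\Cot$ is the linearized Cotton operator, of third order, which takes symmetric tensors to transverse traceless ones and equals $\curl^3$ on the latter. Subtract an affine tensor from $\varsigma$ and cut off on a large annulus. By the Poincar\'e inequality, this changes $\Cot\varsigma$ arbitrarily little in $\mathcal X$, and it causes no change near $D$.

The transverse traceless data $U'$ with the resulting compactly supported curvature decay. Near $D$ their curvature vanishes, so they equal $(\mathrm{Lie}_Y\delta,\partial^2z)$ there for some $Y$ and $z$. Cut off $Y$ and $z$, and subtract the corresponding pair from $U^*+U'$.
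\end{proof}

\begin{remark}
The minimizer is orthogonal to $\Cot\varsigma$ for every $\varsigma$ compactly supported outside $D$. By \eqref{H}, this says that its derivative along $T_0$ under the linearized evolution vanishes outside $D$. This is the linearized form of Bartnik's stationary extension conjecture.
\end{remark}

\begin{proposition}\label{upper}
For every weak field and every $T_0$,
\[\limsup_{\ep\to0}\ep^{-2}m_B(D,g_\ep,k_\ep)\le\mathcal E(W,T_0)+\mathcal M(T_0).\]
\end{proposition}
\begin{proof}
Fix $t>0$ and take $U$ from Lemma \ref{approx}. Choose a cutoff $\zeta$ supported where $U=U_0$. Choose a second cutoff $\zeta'$, supported where $\zeta=1$ and within distance $t$ of $D$, and equal to one on a convex neighborhood $D'$ of $D$. Write
\[\mathcal C((\delta,0)+\ep U)=\ep\mathcal LU+\ep^2\mathcal N_\ep(U).\]
The term $\mathcal N_\ep(U)$ is $O(|x|^{-4})$, and it is locally Lipschitz in $U$ in the weighted norms, uniformly in $\ep$. Let $c_\ep=\ep^{-2}\mathcal C(g_\ep,k_\ep)$ and
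\[U'=U+\zeta(U_\ep-U_0),\qquad U''=U'-\mathcal S\big(\mathcal LU'+\ep\mathcal N_\ep(U')-\ep\zeta'c_\ep\big).\]
The argument of $\mathcal S$ vanishes on $D'$ and tends to zero. Hence $U''=U_\ep$ on $D'$, $U''\to U$, and
\[\mathcal C((\delta,0)+\ep U'')=\ep^2\zeta'c_\ep+\ep^2\big(\mathcal N_\ep(U'')-\mathcal N_\ep(U')\big).\]
So the energy condition holds on $D'$, and elsewhere it fails by at most $o(\ep^2)|x|^{-4}$.

Let $d$ be the distance to $D$, and let $Y_1=(-e^{-1/d}\delta,0)$, cut off away from $\partial D$. Just outside $D$ we have $\mathcal LY_1=(\varpi,0)$ with $\varpi\ge d^{-4}e^{-1/d}$. Extend $\varpi$ to be positive on $\R^3\setminus D$ and equal to $|x|^{-7/2}$ near infinity. Put $Y=Y_1+\mathcal S((\varpi,0)-\mathcal LY_1)$. Near $\partial D$, the pair $Y$ and its first two derivatives are $O(\varpi)$. Adding $t\ep^2Y$ to the data therefore increases $2(\mu-|J|)$ by $t\ep^2(1+O(\ep))\varpi$. For small $\ep$, the data
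\[(\delta,0)+\ep U''+t\ep^2Y\]
satisfy the dominant energy condition and agree with $(g_\ep,k_\ep)$ on $D$. The exterior parallel surfaces of $\partial D$ remain mean convex, so the extension is admissible.

Apply a constant boost taking $e_0$ to $T_0$ to the Gram--Schmidt frame of $(n,\partial_i)$, and integrate the trace of \eqref{NW} with $V=1$. The flux at infinity is $16\pi$ times the ADM energy with respect to $T_0$ \cite{Nester}, and this energy is at least $m$. In $L^2$, the form $B/\ep$ converges to an element of $\mathcal Y$ with curvature $W'$. By Lemma \ref{linear},
\[\limsup\ep^{-2}m\le\mathcal H(W',T_0)+\mathcal M(T_0)+O(t),\]
where the constant in $O(t)$ depends only on $T_0$ and the weak field. (The function $\varpi$ is chosen independently of $t$.) Let $t\to0$.
\end{proof}

\section{Extensions with small mass}
In this section and the next, $\ep$ runs through a sequence tending to zero. For each $\ep$ we are given an admissible extension of $(D,g_\ep,k_\ep)$ of mass $O(\ep^2)$. Let $(M,g,k)$ be obtained from it by Lemma \ref{rest} with $t=\ep^3$, so that $E\le C\ep^2$. The letter $C$ denotes constants independent of $\ep$.

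\subsection{The Jang frame}
By \cite{SY} and \cite[Proposition 7]{Ei}, Jang's equation has a solution $f$ on a connected open set $\hat M\subset M$ containing the end, with $f=O(|x|^{-1/2})$. The function $|f|$ blows up at $\partial\hat M$, and there the graph is smoothly asymptotic to cylinders over closed surfaces. The metric $\hat g=g+df^2$ is complete and has ADM energy $E$. Put
\[A=(1+|df|_g^2)^{1/2},\qquad Z_0=An-\nabla^gf.\]
Then $w=df$, $1-|w|^2=A^{-2}$ and $dv=A\,dv_g$. For any choice of the $Z_i$, the tensor $K$ is $\nabla_g^2f-Ak$. It is symmetric, and Jang's equation says that it is trace-free. With $q=Kw$, the Schoen--Yau identity \cite[Proposition 9]{Ei} is
\begin{equation}\label{SY}
R_{\hat g}=16\pi A^{-1}T(Z_0,n)+(1-|w|^2)|K|^2+2|q|^2-2\dv q.
\end{equation}
The first term on the right is at least $2(\mu-|J|)$, and $q=o(|x|^{-2})$.

\begin{lemma}\label{frame}
There are a smooth function $V\ge0$ on $\hat M$ and a frame $Z_a$ on $\{V>0\}$, with $V\to1$ and $\theta^i\to dx^i$ at infinity, such that $B$ is in the Jang gauge and
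\begin{equation}\label{energy}
\int_{\{V>0\}}V\big(\hh(B)\,dv+\tr\mathcal T\big)\le16\pi E.
\end{equation}
\end{lemma}
\begin{proof}
Let $\mathcal D$ be the Dirac operator of $\hat g$. For a spinor $\psi$, let
\[I(\psi)=\int_{\hat M}\Big(4|\hat\nabla\psi|^2+2q\cdot d|\psi|^2+(R_{\hat g}+2\dv q)|\psi|^2\Big)dv.\]
By \eqref{SY}, the integrand is at least $2|\hat\nabla\psi|^2$. Let $\psi_0$ be supported in the asymptotically flat end and equal to a constant unit spinor near infinity. For compactly supported $\psi'$, the Lichnerowicz formula gives
\[I(\psi')=4\|\mathcal D\psi'\|_2^2,\qquad I(\psi_0+\psi')=16\pi E+4\|\mathcal D(\psi_0+\psi')\|_2^2.\]
Minimize $\|\mathcal D(\psi_0+\psi')\|_2$ over the completion with respect to $I$, and call the minimizer $\psi$. Then $\mathcal D\psi$ is an $L^2$ harmonic spinor. Applying the first identity to its cutoffs shows that it is parallel, and hence zero. So $I(\psi)=16\pi E$.

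Let $V=|\psi|^2$, and choose $\theta^i$ so that $\psi/|\psi|$ has constant components. By \eqref{structure}, the matrix $\hat\Gamma$ of Lemma \ref{algebra} describes the Levi-Civita connection of $\hat g$. The Dirac equation reads $\tr\hat\Gamma=0$ and $\hat\Gamma^\times=-v$, which completes \eqref{gauge}. Finally, $4|\hat\nabla\psi|^2=V(|\hat\Gamma|^2+|v|^2)$, so \eqref{energy} follows from \eqref{squares} and \eqref{SY}.
\end{proof}

\subsection{The harmonic coordinates}
\begin{lemma}\label{coords}
There are a map $\Phi$ into $\R^3$, defined on an open subset of $\hat M$, and a Lipschitz function $b:M\to[0,\frac14]$ with the following properties. The function $b$ tends to zero at infinity, and the closure of $\{b<\frac14\}$ lies in the domains of $\Phi$ and of the frame. On that set,
\[|d\Phi^i-\theta^i|+|V-1|\le b,\qquad\int|db|^2dv\le C\ep^2.\]
\end{lemma}
\begin{proof}
Let $M_L=\{|f|\le L\}$, let $H$ be the outward mean curvature of its boundary, and put
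\[I_L(u)=\int_{M_L}(8|du|^2+R_{\hat g}u^2)\,dv+2\int_{\partial M_L}Hu^2.\]
We claim that $I_L(u)\ge5\int|du|^2dv$ for large $L$, depending on $\ep$.

If $u$ vanishes near $\partial M_L$, then \eqref{SY} gives $I_L(u)\ge\int(6|du|^2+2(\mu-|J|)u^2)\,dv$. Near $\partial\hat M$ we have $\mu-|J|\ge c>0$. So this inequality, with $c$ in place of $\mu-|J|$, holds on the limit cylinders. By reflection, it holds on half-cylinders with no boundary condition. Since $H\to0$ and the ends converge to the cylinders, we get $I_L(u)\ge\int(5|du|^2+cu^2)\,dv$ for $u$ supported in $\{L/2\le|f|\le L\}$. Now split a general $u$ using $\zeta_1^2+\zeta_2^2=1$, with transition in $\{L/2<|f|<L\}$ and $|d\zeta_i|=O(L^{-1})$. The error is absorbed by $cu^2$, and the claim follows.

Let $u>0$ minimize $I_L$ subject to $u\to1$ at infinity. The metric $u^4\hat g$ is scalar flat with minimal boundary, and its mass is $m'=E-I_L(u)/16\pi$. By \cite[Lemma 4.1]{HI}, its end lies in an exterior region $M_e$, which is diffeomorphic to the complement of finitely many balls in $\R^3$ and has minimal boundary. Let $\Phi^i$ be the harmonic functions of this metric on $M_e$, asymptotic to $x^i$, with Neumann boundary conditions. By \cite[Theorem 1.1]{BKKS},
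\[\int_{M_e}\frac{|\nabla^2\Phi^i|^2}{|\nabla\Phi^i|}\le16\pi m',\]
where all quantities refer to $u^4\hat g$. In particular $m'\ge0$, and so $\int|du|^2dv\le C\ep^2$.

Define $b=\min\{\frac14,\ \sum_i|d\Phi^i-\theta^i|+|V-1|+|u-1|\}$ on $M_e\cap\{V>0\}$, and $b=\frac14$ elsewhere. Since $d\Phi$ is singular on $\partial M_e$, we have $b=\frac14$ near $\partial M_e$ as well as near the zeros of $V$. Where $b<\frac14$,
\[|db|\le C(|\nabla^2\Phi|+|\hat\Gamma|+|v|+|du|).\]
The estimate follows from \eqref{squares}, \eqref{energy} and the bounds above.
\end{proof}

Let $\lambda=\ep^{1/2}$. Let $\chi$ be a cutoff function of $b/\lambda$, equal to one on $\{b\le\lambda\}$ and to zero on $\{b\ge2\lambda\}$. Let $N(y)$ be the number of points of $\{b\le2\lambda\}$ that $\Phi$ maps to $y$. Define
\[\mathcal G=\{x:b(x)<\lambda,\ N(\Phi(x))=1\},\qquad\mathcal B=\R^3\setminus\Phi(\mathcal G).\]

\begin{lemma}\label{good}
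We have
\[\int_{\mathcal B}(1+N^3)\,dy\le C\ep^3,\qquad\int|d\chi|^2dv\le C\ep,\qquad\int|d\chi|_g\,dv_g\le\int|d\chi|\,dv\le C\ep^2.\]
Moreover $|D\setminus\mathcal G|\to0$.
\end{lemma}
\begin{proof}
On $\{b\le4\lambda\}$, the map $\Phi$ is proper and is a local diffeomorphism with differential close to an isometry. Let $\zeta$ be a cutoff function of $b/\lambda$, supported in this set and equal to one for small $b/\lambda$. Put
\[\rho(y)=\Big(\sum_{\Phi(x)=y}\zeta(x)^2\Big)^{1/2}.\]
This function is Lipschitz and equals one near infinity. The Cauchy--Schwarz inequality and the area formula give $\int|d\rho|^2dy\le C\int|d\zeta|^2dv\le C\ep$. By the Sobolev inequality, $\int|\rho-1|^6dy\le C\ep^3$.

Apply this first with $\zeta$ supported in $\{b<\lambda\}$, and then with $\zeta=1$ on $\{b\le2\lambda\}$. At a point of $\mathcal B$ with $N\le1$, the first $\rho$ vanishes. At a point with $N\ge2$, the second is at least $\sqrt N$. This proves the first estimate. It follows that $\{b\le2\lambda\}\setminus\mathcal G$ has volume $O(\ep^3)$. This set contains the support of $d\chi$, which gives the other estimates. Here we use $|d\chi|_g\le A|d\chi|$.

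By the Poincar\'e inequality, along any subsequence $\chi$ subconverges in $L^1(D)$ to a constant. Since $\{0<\chi<1\}$ has small volume, the constant is $0$ or $1$. If it were $0$, the trace of $\chi$ on $\partial D$ would also tend to zero in $L^1$. The compactly supported function $\max(1-\chi,1_D)$ would then have total variation tending to zero in $(M,g)$. By the coarea formula, $D$ would lie in bounded regions of arbitrarily small perimeter, contrary to Lemma \ref{rest}. Hence $\chi\to1$ in $L^1(D)$, and $|D\setminus\mathcal G|\to0$.
\end{proof}

\section{Weak field limit of the Bartnik mass}
We continue with the sequence of Section 7, and assume that the weak field is not degenerate. First we determine the observer.

\begin{lemma}\label{observer}
After passing to a subsequence and translating $\Phi$, there are a constant frame, with time vector $T_0$ and associated linear coordinates $y$, and sets $D_\ep\subset D\cap\mathcal G$ with $|D\setminus D_\ep|\to0$, such that the following holds. On $D_\ep$, the frame $Z_a$ converges uniformly to the constant frame, and $\Phi-y\to0$ uniformly. Moreover, $B/\ep$ is bounded in $L^2(D_\ep)$, and for every test form $S$
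\begin{equation}\label{pairing}
\ep^{-1}\re\int_{D_\ep}2i\tr(B^\dagger\wedge dS)\to(W,S).
\end{equation}
\end{lemma}
\begin{proof}
Let $\nu=A^{-1}\nabla^gf$, so that $|\nu|_g=|w|$ and $Z_0=A(n-\nu)$. Differentiating gives
\begin{equation}\label{nu}
\nabla_X(n-\nu)+k(X,\nu)(n-\nu)=-\Xi(X),\qquad\Xi(X)=A^{-1}(1-\nu\otimes\nu)K(X,\cdot),
\end{equation}
with indices raised by $g$. Choose $\theta^3$ along $w$ and let $\alpha,\beta\in\{1,2\}$. In a $g$-orthonormal frame, the entries of $\Xi$ are $K_{\alpha\beta}/A$, $K_{3\beta}$, $K_{\alpha3}/A^2$ and $K_{33}/A$. Hence $|\Xi|_g^2\le C\hh(B)$ by \eqref{squares}, and \eqref{energy} gives
\begin{equation}\label{weighted}
\int_D\chi A\big(|\Xi|_g^2+T(n-\nu,n)\big)dv_g\le C\ep^2.
\end{equation}
In particular $\|d(\chi\nu)\|_{L^1(D)}\le C\ep$. Along a subsequence, $\nu$ converges in measure to a constant vector $\nu_0$.

Suppose $|\nu_0|=1$, and let $\ell=e_0-\nu_0$. Then $A\to\infty$ in measure. So \eqref{weighted} implies $\tau(\ell)=0$ on $D$ and $\ep^{-1}\chi\Xi\to0$ in $L^1(D)$. In the frame $(n,\partial_i)$ we have $\nabla=d+\ep\alpha_\ep$, where $\alpha_\ep\to\alpha_0$ and $d\alpha_0=W$. By \eqref{nu} and $\|d\chi\|_{L^1}=O(\ep^2)$, the exact forms $\ep^{-1}d(\chi(n-\nu))$ converge in $L^1$ to $-\alpha_0\ell$ plus a multiple of $\ell$. The limit is closed, so $W(X,Y)\ell\in\R\ell$. This contradicts nondegeneracy. Hence $|\nu_0|<1$.

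Let $\chi'=\chi\,\zeta(|\nu|_g)$, where $\zeta$ is supported in $[0,1)$ and equals one near $[0,|\nu_0|]$. On the support of $\chi'$ in $D$, the metrics $g$ and $\hat g$ are uniformly equivalent and $|B|^2\le C\hh(B)$. Also $\chi'\to1$ in measure, and $\|d\chi'\|_{L^2(D)}\le C\ep^{1/2}$.

The matrix of $Z_a$ relative to $(n,\partial_i)$ is bounded on this support, and its derivative is $O(|B|+\ep)$. By the Poincar\'e inequality, it subconverges in measure to a constant. It follows that $d(\Phi-y)\to0$ in measure, boundedly on the support of $\chi'$. Translate $\Phi$ so that each component of $\Phi-y$ has median zero on $\{\chi'=1\}$. Applying the Poincar\'e inequality to $\chi'$ times a truncation of that component, we get $\Phi-y\to0$ in measure. This gives the sets $D_\ep\subset\{\chi'=1\}$.

Finally, integrate $\ep^{-1}\chi'\tr(B^\dagger\wedge dS)$ by parts and use $dB=\mathcal R-B\wedge B$. The terms containing $d\chi'$ and $B\wedge B$ are $O(\ep^{1/2})$. The form $\mathcal R/\ep$ converges boundedly in measure to the curvature form of $W$. The integral over $D\setminus D_\ep$ tends to zero by the Cauchy--Schwarz inequality, and \eqref{pairing} follows.
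\end{proof}

We now move to $\R^3$ with the coordinates $y$. Identify $\mathcal G$ with $\Phi(\mathcal G)$, and carry over $w$ and $\bb=B/\ep$ by replacing $\theta^i$ with $dy^i$. Extend both by zero on $\mathcal B$. Then $\bb$ is in the Jang gauge for $\theta_w=w+\sigma_idy^i$. By \eqref{energy} and Lemma \ref{algebra}, the forms $\theta_w\wedge\bb$ and $\tr\bb$ are bounded in $L^2$, and
\begin{equation}\label{budget}
16\pi\ep^{-2}E\ge\int\hh_w(\bb)\,dy+16\pi\mathcal M(T_0)-o(1).
\end{equation}
We have no $L^2$ bound on $\bb$ itself.

The map $\Phi$ is injective on $D_\ep$ and is $C^1$ close to $y$ there. So the symmetric difference of $\Phi(D_\ep)$ and $D$ has measure tending to zero. In particular, $w\to w_0$ in measure on $D$. Outside $D$, the form $w$ may oscillate.

Call a sequence of functions $\xi\in L^6(\R^3)$ {\it controlled} if $d\xi$ is bounded in $L^2\cap L^4$. Such a sequence is bounded in $L^\infty$.

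\begin{lemma}\label{equations}
Let $\xi$ be a controlled sequence of matrices, and let $\xi',\xi''$ be controlled sequences of scalars. Let $\beta=O(|y|^{-3})$ be a fixed smooth closed 2-form and $\varphi=O(|y|^{-2})$ a fixed smooth function. Then
\begin{align}
\int\hh_w(d\xi,\bb)\,dy&\to0,\label{eqa}\\
\int w\wedge d\xi'\wedge d\xi''&\to0,\label{eqb}\\
\int\tr\bb\wedge(\beta+iw\wedge d\varphi)&\to0.\label{eqc}
\end{align}
\end{lemma}
\begin{proof}
We have
\[d(\chi\,\xi\circ\Phi)-1_{\mathcal G}(\partial_i\xi\circ\Phi)\,\theta^i\to0\quad\text{in }L^2(\hat M).\]
Indeed, the difference is $O(\lambda|d\xi|)$ on $\mathcal G$. Off $\mathcal G$, we use $\|d\chi\|_2\to0$ and $\int_{\mathcal B}N|d\xi|^2\le\|N\|_{L^2(\mathcal B)}\|d\xi\|_4^2\to0$. The same comparison applies to $\chi\Phi^*\beta$. So the three integrals may be computed on $\hat M$.

Test \eqref{NW} with $\chi\,\xi^\dagger\circ\Phi$. By Lemma \ref{algebra} and \eqref{energy}, the right side contributes $O(\ep^2)$. There is no term at infinity, because $\xi\in L^6$ and $V\theta\wedge B\in L^2$. Dividing by $\ep$ gives \eqref{eqa}. Next, \eqref{eqb} follows from $\int df\wedge d(\chi\,\xi'\circ\Phi)\wedge d(\chi\,\xi''\circ\Phi)=0$. Finally, the 2-form $\beta'=\Phi^*\beta+i\,df\wedge d(\varphi\circ\Phi)$ is closed, and it is bounded on the support of $\chi$. Hence
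\[\int\chi\,v\wedge\beta'=-\int\log V\,d\chi\wedge\beta'=O(\ep^2),\]
which gives \eqref{eqc}.
\end{proof}

\begin{proposition}\label{lower}
We have $\liminf\int\hh_w(\bb)\,dy\ge16\pi\mathcal E(W,T_0)$.
\end{proposition}
\begin{proof}
Fix a test form $S$, and take $\varphi$, $F$, $B_S$ and $B_0$ from Lemma \ref{dual}. Define $B_0^w=B_{d\varphi}+B_S$, where $B_{d\varphi}$ is now formed with $w$ in place of $w_0$. This sequence is bounded in $L^2\cap L^4$. By \eqref{BF},
\[\theta_w\wedge B_0^w=\theta_{w_0}\wedge B_0+(w-w_0)\wedge B_S-2(w-w_0)\wedge d\varphi.\]
The first term is closed, and the second tends to zero in $L^2$. Together with \eqref{eqb}, this shows that for controlled $\xi$
\begin{equation}\label{null}
\int\hh_w(d\xi,B_0^w)\,dy\to0,\qquad\int\hh_w(d\xi)\,dy\to0.
\end{equation}
Since $\tr B_S=0$, \eqref{BF} also gives
\[\hh_w(B_0^w)\,dy=8|d\varphi|^2dy+8i\,d\bar\varphi\wedge w\wedge d\varphi+\hh_w(B_S)\,dy.\]
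By \eqref{eqb} again,
\begin{equation}\label{self}
\int\hh_w(B_0^w)\,dy\to\int\hh_{w_0}(B_0)\,dy.
\end{equation}

Next we pair $\bb$ with $B_S$. The set $D\setminus\Phi(D_\ep)$ contributes $o(1)$, because $\theta_w\wedge\bb$ is bounded in $L^2$. On $\Phi(D_\ep)$, we may replace $\theta_w\wedge B_S$ by $\theta_{w_0}\wedge B_S=dS+2i\beta_F$. Using \eqref{pairing} and \eqref{BF}, and then \eqref{eqc} with $\beta=\beta_F+*d\varphi$, we obtain
\begin{equation}\label{cross}
\int\hh_w(\bb,B_0^w)\,dy=(W,S)-4\re\int\tr\bb\wedge(\beta_F+*d\varphi+iw\wedge d\varphi)+o(1)\to(W,S).
\end{equation}

It remains to put $B_0^w$ in the Jang gauge. Let $K^0$, $\Gamma^0$ and $v^0=-2d\re\varphi$ be its components, and let $d\varsigma$ be the gradient part of $K^{0\times}$. Solve successively
\begin{gather*}
\dv X=-\tr K^0,\qquad\curl X=K^{0\times}-d\varsigma,\\
\dv Y=-\tr\Gamma^0,\qquad\curl Y-dz=\Gamma^{0\times}+v^0+Kw,
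\end{gather*}
where $K_{ij}=K^0_{ij}+\partial_jX_i$. By the Calder\'on--Zygmund inequality, $\varsigma$ and
\[\xi=\tfrac12\big(z+2i\im\varphi+(X_j+iY_j)\sigma_j\big)\]
are controlled. The form $B_0^w+d\xi$ satisfies \eqref{gauge}, except that $K^\times=d\varsigma$. Now $*K^{0\times}=\re\tr(\theta_w\wedge B_0^w)-w\wedge v^0$. Therefore, by \eqref{null} and \eqref{eqb},
\[\|d\varsigma\|_2^2=\frac12\int\hh_w(i\,d\varsigma,B_0^w)\,dy+2\int d\varsigma\wedge w\wedge d\re\varphi\to0.\]
So there is a form $B_1$ in the Jang gauge with $B_1-B_0^w-d\xi\to0$ in $L^2$.

Since $\bb-B_1$ is in the Jang gauge, Lemma \ref{algebra} gives the pointwise inequality
\[\hh_w(\bb)\ge2\hh_w(\bb,B_1)-\hh_w(B_1).\]
On the right, we may replace $B_1$ by $B_0^w+d\xi$ with an error tending to zero in $L^1$. By \eqref{eqa}, \eqref{null}, \eqref{self} and \eqref{cross},
\[\liminf\int\hh_w(\bb)\,dy\ge2(W,S)-\int\hh_{w_0}(B_0)\,dy.\]
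Take the supremum over $S$ and use \eqref{duality}.
\end{proof}

\begin{theorem}\label{thm_weak}
Let $(g_\ep,k_\ep)$ be a weak field on $D$ which is not degenerate. Then
\[\lim_{\ep\to0}\ep^{-2}m_B(D,g_\ep,k_\ep)=\inf_{T_0}\big[\mathcal E(W,T_0)+\mathcal M(T_0)\big],\]
where the infimum is over all observers.
\end{theorem}
\begin{proof}
Proposition \ref{upper} gives the upper bound, and in particular $m_B=O(\ep^2)$. Take a sequence realizing the lower limit, and choose admissible extensions of mass at most $m_B+\ep^3$. By Lemma \ref{rest}, \eqref{budget} and Proposition \ref{lower}, the lower limit is at least $\mathcal E(W,T_0)+\mathcal M(T_0)$, where $T_0$ is the observer of Lemma \ref{observer}.
\end{proof}

\section{Evaluating the energy}
Let $D$ be the unit ball and let $W$ be constant. For $T_0=A(e_0+s\omega_0)$, decompose $W=\sum_{m=-2}^2W_m$ into weight vectors for the rotations about $\omega_0$, labelled so that $W_2=P_{\omega_0}W$. Define
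\[p_m(t)=\frac5{32}\binom4{2+m}(1+t)^{2+m}(1-t)^{2-m},\qquad c_m(s)=\Big(\int_{-1}^1\frac{p_m(t)}{1-st}\,dt\Big)^{-1}.\]
Each $p_m$ is a probability density on $[-1,1]$. It is bounded by $\frac52$, has mean $m/3$, and has variance at most $\frac17$.

\begin{lemma}\label{ball}
We have $\displaystyle\mathcal E(W,T_0)=\frac A{72}\sum_mc_m(s)|W_m|^2$.
\end{lemma}
\begin{proof}
We use the principle behind Eshelby's inclusion theorem \cite{Es}. Let $\phi=(1-|x|^2)_+$ and $\Pi(\omega)=\sum_\pm P_{\pm\omega}/a(\pm\omega)$, and let $\bar\Pi$ be the average of $\Pi$ over $S^2$. For a constant Weyl tensor $S_0$, define $W'\in\mathcal X$ by
\[\widehat{W'}=|\eta|^2\,\hat\phi\,\Pi(\omega)S_0.\]
The Radon transform of $\phi$ is $\frac\pi2(1-t^2)_+^2$, whose fourth derivative is $12\pi$ for $|t|<1$. Since $\Pi$ is even, the Radon inversion formula gives
\[W'=\frac1{8\pi^2}\int_{S^2}12\pi\,\Pi(\omega)S_0\,d\omega=6\bar\Pi S_0\qquad\text{for }|x|<1.\]
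Take $S_0=\frac16\bar\Pi^{-1}W$. By \eqref{H}, the inner product of any $W''\in\mathcal X$ with $W'$ for the form $16\pi\mathcal H$ is $\re\int\langle W'',S_0\rangle\phi\,dx$. Since $\phi\in H_0^1(D)$, this vanishes when $W''=0$ in the ball. So $W'$ is the minimizer. As $\int\phi=8\pi/15$, we get $\mathcal E=\frac1{180}\langle W,\bar\Pi^{-1}W\rangle$.

The operator $\bar\Pi$ commutes with rotations about $\omega_0$. In the spin two representation, $|P_\omega W_m|^2=\frac25p_m(\omega\cdot\omega_0)|W_m|^2$. Hence the eigenvalues of $\bar\Pi$ are $2/(5Ac_m(s))$.
\end{proof}

Write $|Q|=\inf_{T_0}Q(e_0,e_0,e_0,T_0)$ for the Lorentzian norm of $Q(e_0,e_0,e_0,\cdot)$. We arrive at the small sphere limit.

\begin{theorem}\label{thm_small}
Let $N$ be vacuum near $p$, and let $\Omega_r$ be the balls constructed in Section 3. Suppose that the Weyl tensor $W$ at $p$ has Petrov type I, II or D.
\begin{enumerate}
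\item We have
\[\lim_{r\to0}r^{-5}m_B(\Omega_r)=\mathfrak m(W)=\min_{T_0}\frac A{72}\sum_{m=-2}^2c_m(s)|W_m|^2.\]
\item The limit satisfies
\[\mathfrak m(W)>\frac{|Q|}{90},\qquad\frac{|W|^2}{360}\le\mathfrak m(W)\le\frac{|W|^2}{72}.\]
The last inequality is an equality if and only if $Q(e_0,e_0,e_0,e_i)=0$ for $i=1,2,3$.
\item For each $\omega_0\in S^2$,
\[\lim_{s\to1}A^{-1}\mathcal E(W,T_0)=\frac1{90}Q(e_0,e_0,e_0,e_0+\omega_0).\]
\end{enumerate}
\end{theorem}
\begin{proof}
Suppose the field is degenerate, say with $\ell=e_0+e_3$. Then its curvature form is lower triangular, that is, $\Psi_{1j}=i\Psi_{2j}$ for all $j$. Since $\Psi$ is symmetric and trace-free, it is then nilpotent. This means that $W$ is zero or has type III or N. So Theorem \ref{thm_weak} applies, and Lemma \ref{ball} gives the formula in (1).

With $s=\tanh\vartheta$, the bound $p_m\le\frac52$ gives $Ac_m(s)\ge\sinh\vartheta/(5\vartheta)$. Hence the minimum is attained and is at least $|W|^2/360$. The choice $s=0$ gives the upper bound.

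The spatial part of $Q(e_0,e_0,e_0,\cdot)$ is a rotation equivariant Hermitian form in $W$. So it is a multiple of the angular momentum of the spin two representation. The multiple is fixed by the fact that $Q(e_0,e_0,e_0,e_0+\omega_0)=0$ when $W=W_2$. Thus
\[Q(e_0,e_0,e_0,T_0)=A\sum_m\Big(1-\frac{sm}2\Big)|W_m|^2.\]
A beta integral gives $c_m(1)=\frac45(1-\frac m2)$, which proves (3).

By the Cauchy--Schwarz inequality, $c_m(s)$ is the minimum of $\int(1-st)z^2p_m\,dt$ over functions $z$ with $\int zp_m\,dt=1$. It is therefore concave in $s$. Comparing with its values at $0$ and $1$, we get
\begin{equation}\label{concave}
\mathcal E(W,T_0)\ge\frac1{90}Q(e_0,e_0,e_0,T_0)+\frac{A(1-s)}{360}|W|^2.
\end{equation}
At a minimizing observer, this gives $\mathfrak m(W)>|Q|/90$.

It remains to discuss equality. We have $c_m'(0)=-m/3$. If $Q(e_0,e_0,e_0,e_i)\ne0$ for some $i$, then $\mathcal E$ decreases in some direction at $s=0$, and the upper bound is strict. Otherwise, $\sum m|W_m|^2=0$ for every $\omega_0$. For $s\ge\frac12$, \eqref{concave} then gives $72\mathcal E\ge A(1-\frac s5)|W|^2\ge|W|^2$. For $s\le\frac12$, expand $(1-st)^{-1}$ about the mean of $t$ and use the bound on the variance. This yields
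\[c_m(s)\ge1-\frac{sm}3-\frac{s^2}{7(1-s)},\]
and hence $72\mathcal E\ge(1+\frac12s^2)(1-\frac27s^2)|W|^2\ge|W|^2$.
\end{proof}

\begin{remark}
The norm $|Q|$ tends to zero as $W$ approaches a tensor of type N, while $\mathfrak m(W)\ge|W|^2/360$. So no choice of constant makes the limit proportional to $|Q|$. For purely electric or purely magnetic $W$, the limit is $|W|^2/72$, the constant in Wiygul's upper bound \cite{W2}. At $T_0=e_0$, the value of \eqref{WY} in these two cases is $|W|^2/60$ and $|W|^2/90$, respectively.
\end{remark}

\begin{thebibliography}{99}
\bibitem{An} Z. An, \emph{Ellipticity of Bartnik boundary data for stationary vacuum spacetimes}, Comm. Math. Phys. 375 (2020), 859--906.
\bibitem{AH} Z. An and L.-H. Huang, \emph{Strict stability of the ADM mass and static vacuum extensions}, arXiv:2609.28101.
\bibitem{AKMS} L. Andersson, M. Khuri, M. Mars and W. Simon, \emph{Spacetime Bartnik mass positivity and temporal monotonicity for black holes}, arXiv:2606.07781.
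\bibitem{Bartnik} R. Bartnik, \emph{New definition of quasilocal mass}, Phys. Rev. Lett. 62 (1989), 2346--2348.
\bibitem{Bray} H. Bray, \emph{Proof of the Riemannian Penrose inequality using the positive mass theorem}, J. Differential Geom. 59 (2001), 177--267.
\bibitem{BKKS} H. Bray, D. Kazaras, M. Khuri and D. Stern, \emph{Harmonic functions and the mass of 3-dimensional asymptotically flat Riemannian manifolds}, J. Geom. Anal. 32 (2022), no. 184.
\bibitem{BD} D. Brill and S. Deser, \emph{Variational methods and positive energy in general relativity}, Ann. Physics 50 (1968), 548--570.
\bibitem{BLY} J. D. Brown, S. R. Lau and J. W. York, \emph{Canonical quasilocal energy and small spheres}, Phys. Rev. D 59 (1999), 064028.
\bibitem{Chen} P.-N. Chen, \emph{Small sphere limit of the quasi-local energy with anti de-Sitter space reference}, arXiv preprint, 2018.
\bibitem{CWY} P.-N. Chen, M.-T. Wang and S.-T. Yau, \emph{Evaluating small sphere limit of the Wang--Yau quasi-local energy}, Comm. Math. Phys. 357 (2018), 731--774.
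\bibitem{CH} J. Corvino and L.-H. Huang, \emph{Localized deformation for initial data sets with the dominant energy condition}, Calc. Var. Partial Differential Equations 59 (2020), no. 42; arXiv:1606.03078.
\bibitem{DS} C. Dong and A. Song, \emph{Stability of Euclidean 3-space for the positive mass theorem}, Invent. Math. 239 (2025), 287--319.
\bibitem{Ei} M. Eichmair, \emph{The Jang equation reduction of the spacetime positive energy theorem in dimensions less than eight}, Comm. Math. Phys. 319 (2013), 575--593; arXiv:1206.2553.
\bibitem{Es} J. D. Eshelby, \emph{The determination of the elastic field of an ellipsoidal inclusion, and related problems}, Proc. Roy. Soc. London A 241 (1957), 376--396.
\bibitem{GH} G. W. Gibbons and C. M. Hull, \emph{A Bogomolny bound for general relativity and solitons in $N=2$ supergravity}, Phys. Lett. B 109 (1982), 190--194.
\bibitem{HW} B. Harvie and Y.-K. Wang, \emph{The mass of the static extension of small spheres}, arXiv:2209.00141.
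\bibitem{HS} G. Horowitz and B. Schmidt, \emph{Note on gravitational energy}, Proc. Roy. Soc. London A 381 (1982), 215--224.
\bibitem{HI} G. Huisken and T. Ilmanen, \emph{The inverse mean curvature flow and the Riemannian Penrose inequality}, J. Differential Geom. 59 (2001), 353--437.
\bibitem{MOT} Y. Mao, S.-J. Oh and Z. Tao, \emph{Initial data gluing in the asymptotically flat regime via solution operators with prescribed support properties}, arXiv:2308.13031.
\bibitem{Mc} S. McCormick, \emph{An overview of Bartnik's quasi-local mass}, arXiv:2401.05128.
\bibitem{MW} S. McCormick and M. Wolff, \emph{Extensions of spacetime Bartnik data and estimates for the Bartnik mass outside of time-symmetry}, arXiv:2602.13096.
\bibitem{Nester} J. M. Nester, \emph{A new gravitational energy expression with a simple positivity proof}, Phys. Lett. A 83 (1981), 241--242.
\bibitem{SY} R. Schoen and S.-T. Yau, \emph{Proof of the positive mass theorem. II}, Comm. Math. Phys. 79 (1981), 231--260.
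\bibitem{Sz} L. B. Szabados, \emph{Quasi-local energy-momentum and angular momentum in general relativity}, Living Rev. Relativ. 12 (2009), no. 4.
\bibitem{Witten} E. Witten, \emph{A new proof of the positive energy theorem}, Comm. Math. Phys. 80 (1981), 381--402.
\bibitem{W1} D. Wiygul, \emph{The Bartnik--Bray outer mass of small metric spheres in time-symmetric 3-slices}, Comm. Math. Phys. 358 (2018), 269--293.
\bibitem{W2} D. Wiygul, \emph{Second-order mass estimates for static vacuum metrics with small Bartnik data}, arXiv:2110.12771.
\end{thebibliography}

\end{document}
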